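\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Nonlinear relaxation of pinned kinks with arbitrarily many internal modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, beyond the linear approximation, the exact kink of the $\phi^4$ equation with a finite-width impurity and a sign-changing force. We prove that if the kink is linearly stable, then every discrete mode whose second harmonic lies in the continuum satisfies the nonlinear Fermi golden rule. We deduce that the undamped kink is asymptotically stable in an explicit parameter range where the number of modes is unbounded. No symmetry of the data is needed, and resonances between the modes are allowed. With damping and a nonzero force, we determine exactly when the kink attracts every finite-energy perturbation, however large.
\end{abstract}
\maketitle

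\section{Introduction}

A kink pinned by an inhomogeneity of finite width can vibrate in many internal modes. Linear theory gives their frequencies. It does not tell whether the vibrations die out in the absence of friction, or what follows a large perturbation.

Guerrero, Bellor\'{\i}n and Gonz\'alez \cite{GBG,GBCG}, building on Ref.~\cite{GH}, found a model in which the kink and its linear spectrum are explicit. Without friction, its modes can decay only by radiating through their harmonics. The usual criterion for this is that a certain coupling integral does not vanish, a condition known as the nonlinear Fermi golden rule \cite{Sigal,SW}.

Asymptotic stability is known for some concrete kinks with one internal mode. These include the $\phi^4$ kink under odd perturbations \cite{KMM,KM} and, without symmetry, kinks of models close to sine-Gordon or $\phi^4$ \cite{CLY}. The theorems of Refs.~\cite{CM,CMS} admit several modes and radiation at any harmonic, but they assume both the golden rule and the absence of resonances among the frequencies. (Ref.~\cite{CLY} also reports a preprint by Kowalczyk and Martel on moving kinks with several modes, which we have not seen.)

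In this paper we prove three results for the model of Ref.~\cite{GBG}. Result (I) is a necessary and sufficient condition for the damped kink to be globally attracting. Result (II), the main new step, establishes the second-harmonic golden rule for all modes at once, with no exceptional parameter values. Result (III) is asymptotic stability without damping. We know of no earlier unconditional theorem of this kind for an explicit family of kinks with arbitrarily many internal modes.

\section{The model}

For $A,B>0$ and $\gamma\ge0$, consider on the whole line
\begin{equation}
\phi_{xx}-\phi_{tt}-\gamma\phi_t+\tfrac12(\phi-\phi^3)=-N(x)\phi-F(x),
\end{equation}
with force and impurity
\[
F(x)=\tfrac12A(A^2-1)\tanh (Bx),\qquad N(x)=\frac{4B^2-A^2}{2\cosh^2(Bx)} .
\]
The kink $\phi_k=A\tanh(Bx)$ is a static solution \cite{GBG}.

From now on $x,t,\gamma$ stand for $Bx,Bt,\gamma/B$. We write $T=\tanh x$, $S=1/\cosh x$ and $\phi=A(T+\psi)$. The exact equation for $\psi$ is
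\begin{equation}\label{eq}
\psi_{tt}+\gamma\psi_t+L\psi+Q(\psi)=0,\qquad
L=-\partial_x^2+m^2-\Lambda(\Lambda+1)S^2,\qquad Q(\psi)=3gT\psi^2+g\psi^3,
\end{equation}
where
\[
g=\frac{A^2}{2B^2},\qquad \mu=\frac{A^2-1}{2B^2},\qquad m^2=2g+\mu,\qquad \Lambda(\Lambda+1)=2g+2,\quad \Lambda>1 .
\]

The P\"oschl--Teller operator $L$ has continuous spectrum $[m^2,\infty)$ and simple eigenvalues
\[
\omega_j^2=m^2-(\Lambda-j)^2,\qquad j=0,1,\dots,\lceil\Lambda\rceil-1 .
\]
These are the numbers $\Gamma_j/B^2$ of Ref.~\cite{GBG}, and they may be negative. The real normalized eigenfunction $f_j$ has parity $(-1)^j$ and decays like $S^{\Lambda-j}$.

We call the kink linearly stable if $\omega_0^2=\mu+\Lambda-2\ge0$, that is, if
\[
A^2-1-5B^2+B\sqrt{9B^2+4A^2}\ \ge\ 0 .
\]
The polynomial condition given in Ref.~\cite{GBG} comes from squaring this inequality. It is sufficient, but it omits part of the stable region $A^2>1+5B^2$.

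A finite-energy solution is one with $(\psi,\psi_t)\in H^1\times L^2$. We write $\|\cdot\|$ for the $L^2$ norm. The potential energy relative to the kink is
\begin{equation}\label{E1}
E(\psi)=\frac12\int\Big[\psi_x^2+(\mu-2S^2)\psi^2+\frac g2(\psi^2+2T\psi)^2\Big]dx ,
\end{equation}
and $\frac12\|\psi_t\|^2+E(\psi)$ has time derivative $-\gamma\|\psi_t\|^2$. Since $E\ge\frac12\|\psi_x\|^2-C\|\psi\|^2$, Gronwall's inequality shows that all such solutions exist for all $t\ge0$.

\section{Stability analysis}

We begin with the damped equation and perturbations of arbitrary size.

\medskip
(I) \emph{Let $\gamma>0$ and $A\ne1$. Every finite-energy solution of Eq.~\eqref{eq} tends to zero in $H^1\times L^2$ if and only if $A>1$ and $\omega_0^2\ge0$. In that case the kink is the only finite-energy static solution and the strict global minimizer of the energy.}
\medskip

If $\omega_0^2<0$, then $E(\epsilon f_0)<0$ for small $\epsilon\neq0$. If $A<1$, then $\mu<0$, and a function equal to $-2$ on a long interval of the positive axis, cut off at the ends, has $E<0$. A solution of negative energy cannot tend to zero. Hence both conditions are necessary.

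Now let $\mu>0$ and $\omega_0^2\ge0$. We complete a square in the manner of Bogomol'nyi \cite{Bog}; see Ref.~\cite{ARW} for impurities designed to make the square exact. Put
\[
a=\max(\Lambda,\sqrt{2g}),\qquad b=g/a,\qquad c=g-2b^2,\qquad \Pi=\psi_x+aT\psi+b\psi^2 .
\]
Expanding $\Pi^2$ and integrating by parts gives
\begin{equation}\label{E2}
E(\psi)=\frac12\int\Big[\Pi^2+W\psi^2+\frac c2\psi^4\Big]dx,\qquad W=m^2-a^2+(a^2+a-2g-2)S^2 .
\end{equation}
If $\Lambda<2$, then $a=\Lambda$, $W=\omega_0^2\ge0$ and $c>0$. If $\Lambda\ge2$, then $a=\sqrt{2g}\ge2$, $W=\mu+(a-2)S^2>0$ and $c=0$. In both cases $E(\psi)>0$ for $\psi\ne0$.

A static solution $\psi\in H^1$ decays exponentially together with its derivative, because $m^2>0$. By Eq.~\eqref{E2} it satisfies $\Pi_x=(aT+2b\psi)\Pi+W\psi+c\psi^3$. Therefore
\[
\frac{d}{dx}\Big(\psi\,\Pi\,e^{-b\int_0^x\psi}\Big)=\big(\Pi^2+W\psi^2+c\psi^4\big)\,e^{-b\int_0^x\psi}.
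\]
The left side has zero integral over the line, so $\psi=0$.

Next consider any finite-energy solution. Since $2S^2\psi^2\le\frac g2(\psi^2+2T\psi)^2+CS^2$, Eq.~\eqref{E1} gives $E\ge\frac12(\|\psi_x\|^2+\mu\|\psi\|^2)-C$. Thus the solution is bounded in $H^1\times L^2$, and $\int_0^\infty\|\psi_t\|^2dt<\infty$. In particular $\psi$ is bounded and uniformly continuous in $(x,t)$.

Suppose that $|\psi(x_n,t_n)|\ge\epsilon>0$ with $t_n\to\infty$. Along a subsequence, $x_n$ has a limit in $[-\infty,\infty]$ and $\psi(x_n+x,t_n+t)$ converges locally uniformly to a nonzero, time-independent $\psi_*\in H^1$. If the limit of $x_n$ is finite, a translate of $\psi_*$ is a static solution, which we have excluded. If $x_n\to\pm\infty$, then $\psi_*$ solves the static equation with $S=0$ and $T=\pm1$. Its first integral is
\[
(\psi_*')^2=\mu\psi_*^2+\frac g2(\psi_*^2\pm2\psi_*)^2 ,
\]
which fails at a maximum of $|\psi_*|$. Hence $\|\psi(t)\|_\infty\to0$.

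It follows that $\psi_{tt}+\gamma\psi_t-\psi_{xx}+m^2\psi=\Lambda(\Lambda+1)S^2\psi-Q(\psi)$ tends to zero in $L^2$. The damped Klein--Gordon flow decays exponentially in $H^1\times L^2$, so Duhamel's formula completes the proof of (I).

Note that (I) includes the marginal case $\omega_0=0$, where linear theory is inconclusive.

\section{Golden rule analysis}

The quadratic term of Eq.~\eqref{eq} turns an oscillation of mode $j$ into a source of shape $Tf_j^2$ and frequency $2\omega_j$. If $2\omega_j>m$, let $e_j$ be a real, odd, nonzero solution of $Le_j=4\omega_j^2e_j$. Both $e_j$ and $e_j'$ are bounded.

\medskip
(II) \emph{If $\omega_0^2\ge0$, then for every $\Lambda>1$ and every mode with $2\omega_j>m$,}
\begin{equation}\label{FGR}
\int T f_j^2\,e_j\,dx\ne0 .
\end{equation}

Direct evaluation of this integral gives a sum whose terms have mixed signs. We proceed instead by showing that its vanishing would close a finite linear system, and that this system is diagonally dominant.

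Write $\kappa=\Lambda-j>0$, $e=e_j$, $k^2=4\omega_j^2-m^2$ and $K=k^2+\Lambda^2$. In this section the indices $n,l$ run over $\kappa,\kappa+1,\dots$, and $c_n=\sqrt{n^2-\kappa^2}$. Linear stability enters only through
\begin{equation}\label{K}
K-4c_\Lambda^2=3\omega_0^2\ge0 .
\end{equation}

We use the classical ladder \cite{IH}
\[
h_\kappa=S^\kappa,\qquad -h_{n-1}'+nTh_{n-1}=c_nh_n,\qquad h_n'+nTh_n=c_nh_{n-1}\quad(n>\kappa).
\]
Here $h_n$ is $S^\kappa$ times a polynomial in $T$ of exact degree $n-\kappa$ and definite parity. It solves $-h_n''-n(n+1)S^2h_n=-\kappa^2h_n$, so $h_\Lambda$ is a multiple of $f_j$. The last ladder relation also holds for $n=\kappa$, with right side zero.

Set $p_n=c_nh_{n-1}h_n$ and $p_\kappa=0$. The ladder relations give
\begin{equation}\label{prod}
(2n+1)Th_n^2=p_{n+1}+p_n,\qquad (2n+1)(h_n^2)'=(2n+2)p_n-2np_{n+1},\qquad p_n'=c_n^2(h_{n-1}^2-h_n^2).
\end{equation}
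They also give $(2n+1)Th_n=c_{n+1}h_{n+1}+c_nh_{n-1}$. Multiplying this by $c_{n+1}h_{n+1}-c_nh_{n-1}$, we find
\[
(2n+1)T(p_{n+1}-p_n)=c_{n+1}^2h_{n+1}^2-c_n^2h_{n-1}^2 .
\]
Dividing by $2n+1$ and summing yields, for $n>\kappa$,
\begin{equation}\label{Tp}
Tp_n=\nu_nh_n^2+\nu_{n-1}h_{n-1}^2-\sum_{l\le n-2}d_lh_l^2 ,
\end{equation}
where
\[
\nu_\kappa=0,\quad d_\kappa=\frac{2\kappa+1}{2\kappa+3},\qquad
\nu_l=\frac{c_l^2}{2l-1},\quad d_l=\frac{4\kappa^2-1}{(2l-1)(2l+3)}\quad(l>\kappa).
\]

The function $\tilde e=e'+\Lambda Te$ satisfies $-\tilde e'+\Lambda T\tilde e=Ke$. Define $X_n=\int h_n^2\tilde e\,dx$ and $Y_n=\int p_ne\,dx$, so that $Y_\kappa=0$. Integration by parts and Eqs.~\eqref{prod}, \eqref{Tp} give
\begin{align}
(2n+1)X_n&=(2n+\Lambda)Y_{n+1}+(\Lambda-2n-2)Y_n, \label{X}\\
KY_n&=(\Lambda+1-2n)\nu_nX_n+(c_n^2+\Lambda\nu_{n-1})X_{n-1}-\Lambda\sum_{l\le n-2}d_lX_l\quad(n>\kappa). \label{Y}
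\end{align}

Suppose now that the integral in Eq.~\eqref{FGR} vanishes. Then $Y_{\Lambda+1}=-Y_\Lambda$ by Eq.~\eqref{prod}, and $X_\Lambda=-2Y_\Lambda$ by Eq.~\eqref{X}. We claim that
\begin{equation}\label{zero}
Y_n=0\qquad\text{for all } n\le\Lambda+1 .
\end{equation}
This is immediate if $j=0$, so let $j\ge1$.

Take the weights $\lambda_n=1/[(n+1)(n+2)]$. For $l\le\Lambda-1$ put $s=\Lambda-l-1\ge0$. Telescoping gives
\[
\Lambda\sum_{n=l+2}^\Lambda\lambda_n\le \frac{s}{l+3}=(l+2)s\lambda_{l+1}.
\]
We take absolute values in Eq.~\eqref{Y}, multiply by $\lambda_n$ and sum, obtaining
\begin{equation}\label{sum}
K\sum_{n=\kappa+1}^\Lambda\lambda_n|Y_n|\le2(\Lambda-1)\nu_\Lambda\lambda_\Lambda|Y_\Lambda|+\sum_{l=\kappa}^{\Lambda-1}\lambda_{l+1}G_l|X_l|,
\end{equation}
where
\[
G_l=\frac{l+3}{l+1}\,|\Lambda+1-2l|\,\nu_l+c_{l+1}^2+\Lambda\nu_l+(l+2)s|d_l| .
\]

These coefficients obey
\begin{equation}\label{G1}
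G_l\le2c_{l+1}^2+\tfrac32(2l+1)s .
\end{equation}
For $l=\kappa$ this is clear from the values of $\nu_\kappa$ and $d_\kappa$. Otherwise $l>1$, and substituting $\Lambda=l+1+s$ gives
\[
G_l\le c_{l+1}^2+\frac{\theta\,\nu_l}{l+1}+(l+2)s\Big(\frac{2\nu_l}{l+1}+|d_l|\Big),\qquad \theta=(l+3)|l-2|+(l+1)^2 .
\]
If $l\ge2$, then $\theta=2l^2+3l-5\le(2l-1)(l+2)$. If $1<l\le2$, then $\theta=l+7\le4(l+1)$. In both cases $l^2\theta\le(2l-1)(l+1)^3$. Since $c_l/l\le c_{l+1}/(l+1)$, the second term is at most $c_{l+1}^2$. In the third term we use
\[
\frac{2\nu_l}{l+1}\le1-\frac{\kappa^2}{l^2},\qquad |d_l|\le\max\Big(\frac{\kappa^2}{l^2},\frac15\Big),\qquad l+2\le2l+1 .
\]
This proves Eq.~\eqref{G1}.

Now $l+\Lambda=2l+1+s$ and $c_{l+1}^2/(2l+1)\le(l+2)/2$. Hence Eq.~\eqref{G1} implies
\begin{equation}\label{G2}
\frac{l+\Lambda}{2}\,\frac{G_l}{2l+1}\le c_{l+1}^2+s\Big(2l+\frac74+\frac34s\Big)\le c_{l+1}^2+s(2l+2+s)=c_\Lambda^2 ,
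\end{equation}
with strict inequality when $l\le\Lambda-2$.

Insert Eqs.~\eqref{X} and \eqref{G2} in the right side of Eq.~\eqref{sum}, and use $\lambda_{n+1}<\lambda_n$. For $n\le\Lambda-1$, the total coefficient of $\lambda_n|Y_n|$ is strictly less than
\[
2c_\Lambda^2\Big(\frac{2n-2+\Lambda}{n-1+\Lambda}+\frac{|\Lambda-2n-2|}{n+\Lambda}\Big)\le2c_\Lambda^2\,\frac{\max(4n,\,2\Lambda-4)}{n-1+\Lambda}\le4c_\Lambda^2 .
\]
For $n=\Lambda$ it is at most
\[
2c_\Lambda^2\,\frac{(3\Lambda-2)+(\Lambda-1)}{2\Lambda-1}<4c_\Lambda^2 .
\]
By Eq.~\eqref{K}, all these coefficients are smaller than $K$. This proves Eq.~\eqref{zero}.

By Eq.~\eqref{prod} we now have $\int Th_n^2e\,dx=0$ for all $n\le\Lambda$. These $h_n^2$ span the same space as $S^{2\kappa},S^{2\kappa+2},\dots,S^{2\Lambda}$. So the moment $M_\alpha=\int TS^\alpha e\,dx$ vanishes at $\alpha=2\Lambda$. Testing the equation for $e$ against $TS^\alpha$ gives
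\[
\big[(\alpha+1)(\alpha+2)-\Lambda(\Lambda+1)\big]M_{\alpha+2}=(\alpha^2+k^2)M_\alpha ,
\]
and the bracket is positive for $\alpha\ge2\Lambda$. The even function $TS^{2\Lambda}e$ is therefore orthogonal to every polynomial in $S^2$. The Weierstrass theorem gives $e=0$, a contradiction. This proves (II).

\section{Virial analysis}

We now remove the damping. Let $P$ be the projection onto the continuous spectrum of $L$, and decompose
\[
\psi=\xi+u,\qquad u=P\psi,\qquad \xi=\sum_j(z_j+\bar z_j)f_j,\qquad z_j=\frac12\int\Big(\psi-\frac{i}{\omega_j}\psi_t\Big)f_j\,dx .
\]
Odd data stay odd, and for them only odd $j$ are included.

\medskip
(III) \emph{Let $\gamma=0$, and assume one of the following:}

(a) \emph{$2\omega_0>m$, that is, $3m^2>4\Lambda^2$, and $\Lambda$ is not an integer;}

(b) \emph{$\omega_0^2\ge0$, $2\omega_1>m$, $\Lambda$ is not an odd integer, and the data are odd.}

\emph{If the norm $\delta$ of the data in $H^1\times L^2$ is small enough, then the solution has norm at most $C\delta$ for all times. Moreover, for every bounded interval $I$,}
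\begin{equation}\label{AS}
\int_0^\infty\Big(|z|^4+\|(u,u_t)\|^2_{H^1(I)\times L^2(I)}\Big)dt\le C_I\delta^2,\qquad
\lim_{t\to\infty}\|(\psi,\psi_t)\|_{H^1(I)\times L^2(I)}=0 .
\end{equation}

If $A^2\ge3$ and $A>2B$, then $\Lambda>2$ and $3m^2\ge8g=4(\Lambda^2+\Lambda-2)>4\Lambda^2$. So (a) holds throughout this region whenever $\Lambda$ is not an integer. The number $\lceil\Lambda\rceil$ of modes tends to infinity as the impurity widens, $B\to0$.

The proof combines (II) with known devices. The virial estimate is due to Kowalczyk, Martel and Mu\~noz \cite{KMM2}, and the functional that detects the second harmonic is modelled on Ref.~\cite{KM}. Pairing a virial estimate with Kato smoothing is an idea of Cuccagna and Maeda \cite{CM2}. Resonances between modes will be handled by induction on the frequency.

\emph{Preliminaries.} In both cases $L$ is positive definite on the functions considered. Energy conservation then gives the bound $C\delta$, so $|z|+\|u\|_\infty\lesssim\delta$.

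Let $R$ be large, $\delta\le R^{-3}$ and $\tau>0$. Implicit constants depend on $A,B$, but not on $R,\delta,\tau$. Put $\rho=e^{-\epsilon|x|}$ with $\epsilon=(\Lambda+1-\lceil\Lambda\rceil)/3$, so that $S+|f_j|\lesssim\rho^3$. Define
\[
U^2=\int_0^\tau\|\rho u\|^2dt,\qquad Z^2=\int_0^\tau|z|^4dt,\qquad \Theta=R^{1/2}\delta+U+Z .
\]
Since $Q(\psi)=Q(u)+3gT\xi^2+O(|\xi u|+|\xi|^3)$, projecting Eq.~\eqref{eq} gives
\begin{gather}
\dot z_j=i\omega_jz_j+O(|z|^2+\|\rho u\|^2),\label{z}\\
u_{tt}+Lu+Q(u)=H,\qquad H=-3gP(T\xi^2)+H_1,\label{u}
\end{gather}
with
\[
|P(T\xi^2)|\lesssim\rho^3|z|^2,\qquad \|\rho^{-2}H_1\|\lesssim\delta(|z|^2+\|\rho u\|).
\]

\emph{The virial estimate.} Let $\sigma=e^{-|x|/R}$, $w=\sigma u$ and $D=\|w_x\|+\|\rho u\|$. We have $|w(0)|\lesssim D$, and hence
\begin{equation}\label{pt}
|u(x)|\lesssim e^{|x|/R}(1+|x|)^{1/2}D .
\end{equation}
Together with $u_x=\sigma^{-1}w_x+R^{-1}\operatorname{sgn}(x)u$, this gives
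\begin{equation}\label{loc}
\|\rho u_x\|+\|u_x\|_{L^2(|x|\le2R)}+R^{-1}\|u\|_{L^2(|x|\le2R)}\lesssim D .
\end{equation}

Set $\Phi=\int_0^x\sigma^2$ and $\mathcal I=\int(\Phi u_x+\frac12\sigma^2u)u_t\,dx$. Then $|\Phi|\le\min(|x|,R)$ and $|\mathcal I|\lesssim R\delta^2$. Integration by parts, first for smooth solutions and then by density, gives
\begin{align*}
\dot{\mathcal I}={}&-\|w_x\|^2+\frac{w(0)^2}{R}+\int\Phi S^2\big[\Lambda(\Lambda+1)Tu^2+gu^3\big]dx\\
&-g\int\sigma^2\Big(\frac{Tu^3}{2}+\frac{u^4}4\Big)dx+\int H\Big(\Phi u_x+\frac12\sigma^2u\Big)dx .
\end{align*}
The first integral is $O(\|\rho u\|^2)$, and the last is $O\big((|z|^2+\delta\|\rho u\|)D\big)$.

The middle integral is $O(J)$, where $J=\int\sigma^2|u|^3dx=\int e^{|x|/R}|w|^3dx$. Integrating by parts on each half-line gives
\[
J\le3R\int\sigma u^2|w_x|\,dx\le3R\|u\|_\infty^{1/2}J^{1/2}\|w_x\|,
\]
so $J\lesssim R^{-1}\|w_x\|^2$. For large $R$ we conclude that $\dot{\mathcal I}\le-\frac12\|w_x\|^2+C(\|\rho u\|^2+|z|^4)$.

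Let $\chi(x)=\chi_1(x/R)$, where $\chi_1$ is a smooth even cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. By Eqs.~\eqref{u} and \eqref{loc},
\begin{equation}\label{kin}
\frac d{dt}\int\chi^2uu_t\,dx=\|\chi u_t\|^2+O(R^2D^2+|z|^4).
\end{equation}
Integrating the last two relations in time, we obtain
\begin{equation}\label{vir}
\int_0^\tau\big(D^2+R^{-2}\|\chi u_t\|^2\big)dt\lesssim\Theta^2 .
\end{equation}

The localized radiation $v=\chi u$ solves
\begin{equation}\label{v}
v_{tt}+Lv=-3gP(T\xi^2)+r,\qquad r=-2\chi'u_x-\chi''u-\chi Q(u)+\chi H_1+3g(1-\chi)P(T\xi^2).
\end{equation}
We measure sources in the norm $\|r\|_*=\int(\int_0^\tau r^2dt)^{1/2}dx$. By the Cauchy--Schwarz inequality in $x$ and Eqs.~\eqref{loc}, \eqref{vir}, the five terms of $r$ are bounded by $C\Theta$ times $R^{-1/2}$, $R^{-1/2}$, $\delta R^{3/2}$, $\delta$ and $e^{-\epsilon R}$, respectively. Thus
\begin{equation}\label{r}
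\|r\|_*\lesssim R^{-1/2}\Theta .
\end{equation}

\emph{The radiation near the kink.} On the functions considered, the resolvent kernel satisfies
\begin{equation}\label{res}
\big|\big[(L-m^2-k^2)^{-1}P\big](x,y)\big|\lesssim1+|x|,\qquad \operatorname{Im}k>0 .
\end{equation}
To see this, treat each parity as a Dirichlet or Neumann problem on $x>0$. Its Green function is $\varphi(\min(x,y))\,f_+(\max(x,y))/\mathcal W(k)$. Here $\varphi$ is the regular solution, $f_+\sim e^{ikx}$ is the Jost solution, and $\mathcal W=f_+(0)$ for odd functions, $\mathcal W=-f_+'(0)$ for even ones.

The standard Volterra estimates (see, e.g., Ref.~\cite{DT}) give $|f_+|\lesssim e^{-x\operatorname{Im}k}$ and $|\varphi|\lesssim(1+x)e^{x\operatorname{Im}k}$. The function $\mathcal W$ is continuous on $\operatorname{Im}k\ge0$ and bounded away from zero for large $|k|$. It vanishes only at eigenvalues and possibly at $k=0$. At $k=0$, $f_+$ is the Legendre function $\mathsf P_\Lambda(T)$. One has $\mathsf P_\Lambda(0)=0$ only for odd integer $\Lambda$, and $\mathsf P_\Lambda'(0)=0$ only for even integer $\Lambda$. So $\mathcal W(0)\ne0$ under our assumptions. This proves Eq.~\eqref{res} outside small discs around the eigenvalues. Inside them $P$ removes the poles, and the maximum principle applies.

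Let $V_{tt}+LV=\mathcal F$ with zero data, and extend $\mathcal F$ by zero for $t>\tau$. Take the Laplace transform in time along a vertical line of abscissa $\eta>0$. Eq.~\eqref{res}, Minkowski's inequality and Plancherel's theorem give
\[
\|e^{-\eta t}PV(x,\cdot)\|_{L^2_t}\lesssim(1+|x|)\|\mathcal F\|_* .
\]
Letting $\eta\to0$, we get $\int_0^\tau\|\rho PV\|^2dt\lesssim\|\mathcal F\|_*^2$.

We apply this to $V=\vartheta(t)v$, where $\vartheta$ is smooth, vanishes near $t=0$ and equals $1$ for $t\ge1$. The time cutoff contributes $O(R^{1/2}\delta)$. Also $u-Pv=P[(1-\chi)u]$, and Eq.~\eqref{pt} gives $\|\rho P[(1-\chi)u]\|\lesssim e^{-\epsilon R/2}D$. With Eqs.~\eqref{vir}--\eqref{r}, this yields
\begin{equation}\label{U}
U\lesssim R^{1/2}\delta+Z+R^{-1/2}\Theta .
\end{equation}

\emph{The discrete modes.} Every mode present has $2\omega_j>m$. Put $\beta=\int(v_t+2i\omega_jv)e_j\,dx$. Then $|\beta|\lesssim R^{1/2}\delta$, and Eqs.~\eqref{loc}, \eqref{vir} give $\|\beta\|_{L^2(0,\tau)}\lesssim R^{3/2}\Theta$. Since $e_j$ is orthogonal to all eigenfunctions, Eqs.~\eqref{z} and \eqref{v} imply
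\[
\frac d{dt}(\bar z_j^2\beta)=\bar z_j^2\int(r-3gT\xi^2)e_j\,dx+O\big(\delta(|z|^2+\|\rho u\|^2)|\beta|\big).
\]
Integrating in time and using Eq.~\eqref{r}, we find
\begin{equation}\label{quartic}
\Big|\sum_{p,q}\Big(\int Tf_pf_qe_j\,dx\Big)\int_0^\tau\bar z_j^2(z_p+\bar z_p)(z_q+\bar z_q)\,dt\Big|\lesssim R^{-1/2}\Theta^2 .
\end{equation}

Each quartic monomial $\mathcal M$ here satisfies $\dot{\mathcal M}=i\Omega\mathcal M+O\big(|z|^3(|z|^2+\|\rho u\|^2)\big)$, with $\Omega=-2\omega_j\pm\omega_p\pm\omega_q$. If $\Omega\ne0$, its time integral is therefore $O(\delta\Theta^2)$.

Since all frequencies lie in $(m/2,m)$, we have $\Omega=0$ only for $\bar z_j^2z_pz_q$ with $\omega_p+\omega_q=2\omega_j$. Then either $p=q=j$ or $\min(p,q)<j$. In the first case the monomial is $|z_j|^4$, and its coefficient is nonzero by (II). With $Z_j^2=\int_0^\tau|z_j|^4dt$, H\"older's inequality turns Eq.~\eqref{quartic} into
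\[
Z_j^2\lesssim R^{-1/2}\Theta^2+\sum_{p<j}Z_p^{1/2}\Theta^{3/2}.
\]
Induction on $j$ gives $Z_j^2\lesssim R^{-4^{-j}/2}\,\Theta^2$. There are finitely many modes, so $Z\lesssim R^{-\alpha}\Theta$ for some $\alpha\in(0,\frac12)$.

\emph{End of the proof.} Together with Eq.~\eqref{U}, this gives $\Theta\le CR^{1/2}\delta+CR^{-\alpha}\Theta$. We fix $R$ so large that the last term can be absorbed. Then $\Theta\le C'\delta$ uniformly in $\tau$, and so
\[
\int_0^\infty(|z|^4+D^2)\,dt\le C''\delta^2 .
\]

Let $\zeta$ be any smooth compactly supported cutoff, and put $\mathcal E=\int\zeta^2(u_t^2+u_x^2+u^2)\,dx$. On the support of $\zeta$, the $H^1$ norm of $u$ is at most $C_\zeta D$. Eq.~\eqref{kin} with $\zeta$ in place of $\chi$ controls $u_t$. Hence $\int_0^\infty\mathcal E\,dt\le C_\zeta\delta^2$. By Eqs.~\eqref{z} and \eqref{u}, both $|z|^4$ and $\mathcal E$ have bounded time derivatives. Being integrable, they tend to zero. This proves Eq.~\eqref{AS}.

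\medskip
We close with some remarks on the range of these results. In case (a) no small periodic or quasiperiodic wobbling of the kink can persist, although the linear equation has $\lceil\Lambda\rceil$ undamped oscillations. Case (b) with $A=1$, $B=\frac12$ is the theorem of Ref.~\cite{KMM}.

The values $A=1.22$, $B=0.32$ simulated in Ref.~\cite{GBG} have $3<\Lambda<4$ and $m^2>16$. They are covered by (I) and by case (b) of (III), but they lie slightly outside case (a). For undamped data without symmetry we have not treated $2\omega_0\le m$, where the second harmonic of the lowest mode does not lie above the edge of the continuum. Nor have we treated integer $\Lambda$, where $L$ has a threshold resonance. Result (I) leaves out the case $A=1$, in which the force vanishes.

\end{document}
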